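\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,bbm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CDV}{C_{\mathrm{DV}}}

\begin{document}

\title[Three-point functions for the metric graph GFF]{Three-point functions of critical clusters for metric graph Gaussian free field in dimensions three, four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the structure constants of the critical clusters of the Gaussian free field on the metric graph $\widetilde{\Z}^d$, $3\le d\le 5$. Cai and Ding showed that the three-point connection probability is asymptotically conformally covariant, and asked for the value of its amplitude, the Delfino--Viti constant. We prove that in dimension three the normalized constant lies between $1.37$ and $\sqrt{8/\pi}=1.595\ldots$, and we give explicit bounds in dimensions four and five. The upper bound comes from an inequality that holds, with optimal constant, on every metric graph. We also compute two three-point functions involving contacts between distinct clusters. This yields an exact factorization formula with constant $(6-d)(d+2)/(d-2)^2$, which equals $15$ in dimension three.
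\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the numerical constants in the scaling limit of a critical percolation model below its upper critical dimension. We begin with the model. For $d\ge3$, join each pair of neighbors of $\Z^d$ by an interval of length $d$, and call the resulting space $\widetilde{\Z}^d$. Let $G$ be the Green's function of simple random walk on $\Z^d$ and put $g:=G(0,0)$. The Gaussian free field (GFF) $\phi$ on $\widetilde{\Z}^d$ is the centered Gaussian field with covariance $G$ on the vertices, interpolated along the edges by independent Brownian bridges with variance $2$ per unit length. A \emph{cluster} is a connected component of $\{\phi\neq0\}$. We write $\mathbf{C}(x)$ for the cluster of $x$, and $x\lr y$ if $\mathbf{C}(x)=\mathbf{C}(y)$.

Lupu \cite{Lupu} showed that $0$ is the critical level for the level-sets of $\phi$, identified the clusters with those of the loop soup of intensity $\frac12$, and computed $\PP(x\lr y)$. Ding and Wirth \cite{DW} obtained polynomial bounds on the one-arm probability at distance $N$. Cai and Ding \cite{CDhigh} proved that its order is $N^{-2}$ for $d>6$. For $3\le d\le5$ its order is $N^{-\Delta}$, where
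\[
\Delta:=\tfrac d2-1;
\]
see \cite{CDlow}, and Drewitz, Pr\'evost and Rodriguez \cite{DPR} for $d=3$. For $d=6$ we refer to Gao \cite{Gao} and Rodriguez, Shi and Zhang \cite{RSZ}.

Recently, Cai and Ding \cite{CDscaling} constructed the scaling limit of the clusters for $3\le d\le5$, as conjectured by Werner \cite{Werner}, and proved that it is conformally invariant. We use one statement from their work. For $x\in\R^d$, let $x_N$ be a lattice point closest to $Nx$, and let $|\cdot|$ be the Euclidean norm. By \cite[Theorem 1.6 and Corollary 1.7]{CDscaling}, there is $\CDV(d)\in(0,\infty)$ such that for all distinct $x,y,z\in\R^d$,
\begin{equation}\label{eq:CD}
\lim_{N\to\infty}N^{3\Delta}\,\PP(x_N\lr y_N\lr z_N)=\gamma_3(x,y,z):=\frac{\CDV}{(|x-y|\,|y-z|\,|z-x|)^{\Delta}}.
\end{equation}
Together with Lupu's formula, this shows that the \emph{Delfino--Viti ratio}
\begin{equation}\label{eq:R}
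R_d:=\lim_{N\to\infty}\frac{\PP(x_N\lr y_N\lr z_N)}{\sqrt{\PP(x_N\lr y_N)\,\PP(y_N\lr z_N)\,\PP(z_N\lr x_N)}}
\end{equation}
exists and does not depend on $x,y,z$. It is $\CDV$ with the lattice normalization divided out.

Once the exponents and the symmetries of a critical model are known, numbers such as $R_d$ are the next thing to determine. For planar Bernoulli percolation the corresponding ratio is about $1.022$. This was predicted by Delfino and Viti \cite{DV} and proved by Ang, Cai, Sun and Wu \cite{ACSW}, using tools specific to two dimensions. The paper \cite{CDscaling} raises the problems of computing $\CDV$ and of developing a rigorous conformal bootstrap for the model. Our first result locates the constant.

\begin{theorem}\label{thm:main}
For $3\le d\le5$,
\begin{equation}\label{eq:main}
\frac{2\,\Gamma(3\Delta/2)}{\Delta\,\Gamma(\Delta)^2\,\Gamma(1-\Delta/2)}\le R_d^2\le\frac8\pi .
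\end{equation}
The left side equals $\frac4\pi$, $1$ and $\frac5{3\pi}$ for $d=3,4,5$ respectively. Moreover,
\begin{equation}\label{eq:main3}
1.37\le R_3\le\sqrt{8/\pi}<1.60 .
\end{equation}
\end{theorem}

The upper bound does not depend on the lattice or on the dimension.

\begin{theorem}\label{thm:universal}
Consider the GFF on $\widetilde{\Z}^d$, $d\ge3$, or on any finite connected metric graph with zero boundary condition on a non-empty set of vertices. For all non-boundary vertices $x,y,z$,
\[
\PP(x\lr y\lr z)^2\le\frac8\pi\,\PP(x\lr y)\,\PP(y\lr z)\,\PP(z\lr x).
\]
No smaller constant works for all finite metric graphs.
\end{theorem}

Gladkov \cite{Gladkov} proved an inequality of this form for Bernoulli bond percolation, with constant $8$. Our proof is of a different nature.

Our third result is an exact relation between $\gamma_3$ and the three-point functions in which some points are contacts between two clusters. Two distinct clusters are \emph{$\epsilon$-close in} an edge $e$ if they contain points of $e$ at distance less than $\epsilon$ along $e$. Let $x,y$ be vertices, and let $e,e'$ be disjoint closed edges not containing them. Define
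\begin{align*}
p_1(x,y;e)&:=\lim_{\epsilon\downarrow0}\epsilon^{-1/2}\,\PP\big(\mathbf{C}(x)\text{ and }\mathbf{C}(y)\text{ are distinct and $\epsilon$-close in }e\big),\\
p_2(x;e,e')&:=\lim_{\epsilon\downarrow0}\epsilon^{-1}\,\PP\big(\text{some other cluster is $\epsilon$-close to }\mathbf{C}(x)\text{ in both }e\text{ and }e'\big).
\end{align*}
These limits exist by Lemma \ref{lem:contact}. Write $\bar e\in\R^d$ for the midpoint of $e$.

\begin{theorem}\label{thm:factor}
Let $3\le d\le5$ and $\kappa:=\sqrt{2g}/(2d)$. For distinct $x,y\in\R^d$, as $N\to\infty$,
\[
N^{\Delta}\sum_e p_1(x_N,y_N;e)\,\delta_{\bar e/N}\to\Gamma_1(x,y;z)\,dz
\]
vaguely on $\R^d\setminus\{x,y\}$. For $x\in\R^d$,
\[
N^{-\Delta}\sum_{e,e'}p_2(x_N;e,e')\,\delta_{(\bar e/N,\bar e'/N)}\to\Gamma_2(x;y,z)\,dy\,dz
\]
vaguely on the set of $(y,z)$ with $x,y,z$ distinct. The densities are
\begin{align*}
\Gamma_1(x,y;z)&=\kappa\Delta^2\,\CDV\,|x-y|^{2-\Delta}\,(|x-z|\,|y-z|)^{-2-\Delta},\\
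\Gamma_2(x;y,z)&=\kappa^2\Delta^2(4-\Delta^2)\,\CDV\,(|x-y|\,|x-z|)^{-\Delta}\,|y-z|^{-4-\Delta}.
\end{align*}
In particular,
\begin{equation}\label{eq:factor}
\frac{\gamma_3(x,y,z)\,\Gamma_2(x;y,z)}{\Gamma_1(x,y;z)\,\Gamma_1(x,z;y)}=\frac{(6-d)(d+2)}{(d-2)^2},
\end{equation}
which equals $15$, $3$ and $\frac79$ for $d=3,4,5$ respectively.
\end{theorem}

\begin{remark}
Each of $x,y,z$ appears in the same roles in the numerator and the denominator of \eqref{eq:factor}, so all normalizations cancel. In the language of conformal field theory, the right side is the ratio $C_{111}C_{122}/C_{112}^2$ of structure constants of the one-arm and two-arm fields. It vanishes at $d=6$. For $d>6$ it is negative, which is one way to see why the behavior found in \cite{CDhigh} cannot coexist with \eqref{eq:CD}.
\end{remark}

A factorization formula with an exact constant was predicted for planar percolation by Kleban, Simmons and Ziff \cite{KSZ} and proved by Beliaev and Izyurov \cite{BI}. To our knowledge, \eqref{eq:main3} and \eqref{eq:factor} are the first rigorous numerical statements about structure constants of a percolation model on a three-dimensional lattice.

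All three proofs start from one observation: up to normalization, $\PP(x\lr y\lr z)$ is asymptotic to the Green mass of the Brownian paths from $y$ to $z$ that hit $\mathbf{C}(x)$. The tail of this mass is controlled by the exploration martingale of Lupu and Werner \cite{LW} and of \cite{DW}, which gives the upper bound. For the lower bound we use the field on the cluster as a test charge in Thomson's principle. The energy of this charge is again a three-point function, so the inequality closes on itself. In dimension three the energy also has a finite expectation without the third point, and the bound improves through an optimal stopping estimate. Finally, applying Laplacians to the hitting mass produces the contact densities. The idea that the Laplacian of a field of dimension $\Delta$ is a new primary field is familiar in physics as multiplet recombination; see Rychkov and Tan \cite{RT}.

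We do not find the exact value of $R_d$, so the question of \cite{CDscaling} is answered only approximately. Our arguments also use the zero boundary values of the clusters in an essential way, and they say nothing about level-sets of the discrete GFF. A natural next step is to bring the four-point functions into the inequalities below, which may narrow \eqref{eq:main3} and give an upper bound that decreases with $d$.

\section{Preliminaries}

\subsection{Metric graph and Green's function}
In Sections 2--4 the underlying graph is any of those in Theorem \ref{thm:universal}, unless we specify $\widetilde{\Z}^d$. For a continuous piecewise linear function $f$, set
\[
\cL f(v):=-\tfrac12\sum(\text{outgoing slopes of $f$ at $v$}).
\]
We write $G$ also for the covariance of $\phi$ on the whole metric graph, so that $\cL G(u,\cdot)=\one_{\{u\}}$. If $f$ is linear on each edge of $\widetilde{\Z}^d$, then $\cL f(v)=f(v)-\frac1{2d}\sum_{v'\sim v}f(v')$ at each vertex $v$. On $\Z^d$ we have $G(x,y)\sim a_d|x-y|^{-2\Delta}$ for a constant $a_d>0$ (see \cite[Theorem 4.3.1]{LL}). For a kernel $A$ and finitely supported functions $\mu,\lambda$ on the vertices, we put $\langle\mu,A\lambda\rangle:=\sum_{y,z}\mu(y)A(y,z)\lambda(z)$.

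Let $S_t$ be Brownian motion on the metric graph, with law $\mathbf{P}_y$ and hitting times $\tau_K$. For a compact set $K$, let $G_K$ be the Green's function killed on $K$. Define
\[
H_K:=G-G_K,\qquad \rho_K(y,z):=\frac{G_K(y,z)}{\sqrt{G_K(y,y)G_K(z,z)}},\qquad\rho:=\rho_\emptyset,
\]
with $\rho_K(y,z):=0$ if $y$ or $z$ lies in $K$. We use the following standard facts.
\begin{itemize}
\item $H_K(y,z)=\mathbf{E}_y[G(S_{\tau_K},z);\tau_K<\infty]$. Thus $0\le H_K\le G$, and $H_K(y,z)=G(y,z)$ if $y$ or $z$ lies in $K$.
\item $H_K$ is the covariance of $\E[\phi\mid\phi|_K]$, so it is positive semi-definite.
\item Since $G_K(y,z)=\mathbf{P}_y(\tau_z<\tau_K)G_K(z,z)$,
\begin{equation}\label{eq:rho}
\rho_K(y,z)^2=\mathbf{P}_y(\tau_z<\tau_K)\,\mathbf{P}_z(\tau_y<\tau_K)\le\rho(y,z)^2 .
\end{equation}
\end{itemize}

\subsection{Strong Markov property}
Let $K$ be a random compact connected set such that $\{K\subset U\}$ is determined by $\phi|_U$ for each open set $U$. Given $(K,\phi|_K)$, the field is the sum of the harmonic extension of $\phi|_K$ and a centered Gaussian field with covariance $G_K$; see \cite[Section 3]{Lupu}.

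All clusters are almost surely bounded \cite{Lupu}. So the property applies to the closure $K(x)$ of $\mathbf{C}(x)$, and in that case the harmonic extension vanishes outside $K(x)$. Almost surely $\phi$ is non-zero at every non-boundary vertex, so such a vertex $y$ belongs to $K(x)$ if and only if $y\lr x$.

\subsection{Constants}
The letter $C$ denotes a finite constant that may vary between lines. It may depend on $d$ and on fixed points and test functions, but never on $N$, $\epsilon$ or the cluster. We write $\beta:=\sqrt{2/(\pi g)}$.

\section{Main tools}

\subsection{Two-point function}
Given $|\phi|$, the signs of the clusters are independent and uniform \cite{Lupu}. Consequently, for any two points $x,y$ (see \cite[Proposition 5.2]{Lupu}),
\begin{gather}
\PP(x\lr y)=\tfrac2\pi\arcsin\rho(x,y),\label{eq:two}\\
\E[|\phi_x\phi_y|;x\lr y]=G(x,y),\qquad \E[|\phi_y|;x\lr y]=\sqrt{\tfrac{2}{\pi G(x,x)}}\,G(x,y).\label{eq:twoweighted}
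\end{gather}
We apply \eqref{eq:two} also outside $K(x)$, with $\rho_{K(x)}$ in place of $\rho$. Subtracting the connections that avoid $K(x)$ gives
\begin{equation}\label{eq:three}
\PP(x\lr y\lr z)=\tfrac2\pi\,\E\big[\arcsin\rho(y,z)-\arcsin\rho_{K(x)}(y,z)\big].
\end{equation}
Likewise, computing $\E[\phi_y\phi_z]=G(y,z)$ by conditioning on $K(x)$ and its field gives
\begin{equation}\label{eq:T}
T(x;y,z):=\E\big[H_{K(x)}(y,z)\big]=\E\big[|\phi_y\phi_z|;x\lr y\lr z\big].
\end{equation}

\subsection{Exploration martingale}
Let $\mu$ be a non-zero, non-negative, finitely supported function on the non-boundary vertices. For a cluster with closure $K$, set
\begin{equation}\label{eq:MQ}
M(K):=\sum_{y\in K}\mu(y)|\phi_y|,\qquad Q(K):=\langle\mu,H_K\mu\rangle\le\langle\mu,G\mu\rangle .
\end{equation}
The next lemma is the martingale of \cite{LW,DW}. We recall the proof.

\begin{lemma}\label{lem:mart}
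Fix a vertex $x$ and let $m:=G\mu(x)/\sqrt{G(x,x)}$. On an extension of the probability space there is a standard Brownian motion $B$ started at $0$ with the following properties. The variable $Q=Q(K(x))$ is a stopping time for a filtration in which $B$ is a Brownian motion. Moreover $Q\ge m^2$, $B$ has no zero in $[m^2,Q)$, and $M(K(x))=|B_Q|$.
\end{lemma}

\begin{proof}
Let $K_s$ be the closure of the set of points joined to $x$ by a path in $\mathbf{C}(x)$ of length at most $s$. Let $X_s$ be the conditional expectation of $Y:=\sum_y\mu(y)\phi_y$ given $(K_s,\phi|_{K_s})$, and let $Q_s:=\langle\mu,H_{K_s}\mu\rangle$.

By the strong Markov property, the conditional variance of $Y$ is $\langle\mu,G\mu\rangle-Q_s$. Hence $X_s$ and $X_s^2-Q_s$ are martingales. They are continuous, because $K_s$ grows continuously and has finitely many boundary points. Also, $X_0$ is a centered Gaussian variable with variance $Q_0=m^2$.

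The Dambis--Dubins--Schwarz theorem gives $X_s=B_{Q_s}$, where we fill in $B$ on $[0,m^2]$ by an independent bridge. Since $\phi$ has a constant weak sign on $K(x)$ and $\mu\ge0$, the process $X$ does not change sign. So $B$ almost surely has no zero in $[m^2,Q)$. For large $s$ we have $K_s=K(x)$ and $|X_s|=M(K(x))$.
\end{proof}

\begin{lemma}\label{lem:tail}
For all vertices $x,y,z$ and $s>0$,
\begin{equation}\label{eq:tail}
\PP\big(H_{K(x)}(y,z)>s\big)\le\frac2\pi\arcsin\bigg(1\wedge\sqrt{\frac{G(x,y)G(x,z)}{G(x,x)\,s}}\bigg).
\end{equation}
In particular,
\begin{equation}\label{eq:Tbound}
T(x;y,z)\le2\sqrt{G(x,y)G(y,z)G(z,x)/G(x,x)} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $G(x,y)G(x,z)>0$. Take $\mu=\one_{\{y\}}/G(x,y)+\one_{\{z\}}/G(x,z)$, so that $m^2=4/G(x,x)$. Since $H_K$ is positive semi-definite,
\[
Q\ge\frac{4H_{K(x)}(y,z)}{G(x,y)G(x,z)} .
\]
Lemma \ref{lem:mart} and the arcsine law give $\PP(Q>t)\le\frac2\pi\arcsin(1\wedge m/\sqrt t)$, and \eqref{eq:tail} follows. To get \eqref{eq:Tbound}, use $\frac2\pi\arcsin v\le v$ and integrate over $0<s<G(y,z)$.
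\end{proof}

\subsection{Asymptotics of the hitting kernel}

\begin{lemma}\label{lem:asym}
On $\widetilde{\Z}^d$ with $3\le d\le5$, for distinct $x,y,z\in\R^d$,
\[
T(x_N;y_N,z_N)\sim\beta^{-2}N^{-3\Delta}\gamma_3(x,y,z)\sim\beta R_d\sqrt{G(x_N,y_N)G(y_N,z_N)G(z_N,x_N)} .
\]
\end{lemma}

\begin{proof}
We drop the subscript $N$. Write $K=K(x)$, $g_y=G_K(y,y)$ and $g_z=G_K(z,z)$, and evaluate $\rho$ and $\rho_K$ at $(y,z)$. Since $0\le\rho_K\le\rho\to0$, identity \eqref{eq:three} gives
\[
\PP(x\lr y\lr z)\sim\tfrac2\pi\E[\rho-\rho_K].
\]
By the definitions,
\[
\rho-\rho_K=\frac{H_K(y,z)}g-\rho_K\Big(1-\frac{\sqrt{g_yg_z}}g\Big),\qquad0\le1-\frac{\sqrt{g_yg_z}}g\le\frac{H_K(y,y)+H_K(z,z)}g .
\]
Taking $z=y$ in \eqref{eq:Tbound} shows that $\E H_K(y,y)\le2G(x,y)$. So the subtracted term has expectation $O(N^{-4\Delta})$. The first equivalence now follows from \eqref{eq:CD}. The second follows from \eqref{eq:R}, because $\PP(x\lr y)\sim\beta^2G(x,y)$.
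\end{proof}

We will often pass from lattice sums involving $T$ to integrals. Each time, Lemma \ref{lem:asym} gives pointwise convergence, and \eqref{eq:Tbound} provides the dominating function.

\subsection{Thomson's principle}

\begin{lemma}\label{lem:thomson}
Let $\mu,\lambda$ be real, finitely supported functions on the vertices, with $\lambda$ supported in $K$. Then
\[
\langle\mu,G\lambda\rangle^2\le\langle\mu,H_K\mu\rangle\,\langle\lambda,G\lambda\rangle .
\]
\end{lemma}

\begin{proof}
We have $H_K\lambda=G\lambda$. Apply the Cauchy--Schwarz inequality for the form $H_K$.
\end{proof}

\section{Proof of the upper bound}

By \eqref{eq:R}, the upper bound in Theorem \ref{thm:main} follows from Theorem \ref{thm:universal}.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Put $a=\rho(x,y)$, $b=\rho(x,z)$ and $r=\rho(y,z)$. By symmetry we may assume $0<r\le a\wedge b$. If $\PP(y\lr z)\ge\pi/8$, the claim follows from $\PP(x\lr y\lr z)\le\PP(y\lr z)$. So we assume $r\le\sin(\pi^2/16)<0.6$.

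Let $h:=H_{K(x)}(y,z)/\sqrt{G(y,y)G(z,z)}\in[0,r]$. Then $\rho_{K(x)}(y,z)\ge r-h$. Set
\[
\vartheta(s):=\arcsin\big(1\wedge\sqrt{ab/s}\big).
\]
Note that $(1-u^2)^{-1/2}\le1+\frac34u^2$ for $0\le u\le0.6$. Therefore \eqref{eq:three} and \eqref{eq:tail} give
\begin{equation}\label{eq:up}
\PP(x\lr y\lr z)\le\frac2\pi\int_0^r\frac{\PP(h>s)\,ds}{\sqrt{1-(r-s)^2}}\le\frac4{\pi^2}\int_0^r\vartheta(s)\Big(1+\tfrac34(r-s)^2\Big)ds .
\end{equation}

We claim that
\begin{equation}\label{eq:prim}
\int_0^u\vartheta(s)\,ds\le2\Big(1-\frac r6\Big)\sqrt{abu}\qquad\text{for }0\le u\le r .
\end{equation}
If $u\le ab$, the left side is $\frac\pi2u$, and \eqref{eq:prim} holds because $\frac\pi4<\frac56$. Otherwise let $\omega:=\sqrt{ab/u}$, and note that $r\le\omega^2\le1$. The left side then equals
\[
u\arcsin\omega+\sqrt{ab(u-ab)}=2u\int_0^\omega\sqrt{1-v^2}\,dv\le2u\omega\Big(1-\frac{\omega^2}6\Big),
\]
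which proves \eqref{eq:prim}.

The weight $1+\frac34(r-s)^2$ decreases on $[0,r]$. Integrating by parts and using \eqref{eq:prim}, we may thus replace $\vartheta(s)$ by $(1-\frac r6)\sqrt{ab/s}$ in \eqref{eq:up}. This yields
\[
\PP(x\lr y\lr z)\le\frac8{\pi^2}\sqrt{abr}\,\Big(1-\frac r6\Big)\Big(1+\frac{2r^2}5\Big)\le\frac8{\pi^2}\sqrt{abr}\,\Big(1+\frac{r^2}6\Big)^{3/2}.
\]
Finally, $\arcsin v\ge v(1+r^2/6)$ for each $v\in\{a,b,r\}$. The inequality now follows from \eqref{eq:two}.

For optimality, join a vertex $o$ to each of $x,y,z$ by an edge of length $\ell$, and join each of these four vertices to the boundary by an edge of length $\frac12$. As $\ell\to\infty$, the four field values converge to independent standard Gaussian variables. Given these values, the edge $ox$ is free of zeros with probability $1-\exp(-(\phi_o\phi_x)_+/\ell)$, and the three long edges are independent. With $Z$ standard Gaussian and $\varepsilon:=\E[Z_+]/\ell$, we get
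\[
\PP(x\lr y)\sim\varepsilon^2,\qquad\PP(x\lr y\lr z)\sim\varepsilon^3\,\E|Z|^3=\varepsilon^3\sqrt{8/\pi}.\qedhere
\]
\end{proof}

\section{Proof of the lower bound}

In this section we prove the left inequality in \eqref{eq:main}. For $0<s<d$, let
\[
I_s(f,k):=\iint f(y)k(z)|y-z|^{-s}\,dy\,dz .
\]

\begin{proposition}\label{prop:gram}
For $3\le d\le5$ and all real $f,k\in C_c^\infty(\R^d\setminus\{0\})$,
\[
I_{2\Delta}(f,k)^2\le R_d^2\,I_\Delta(f,f)\,I_{3\Delta}(k,k).
\]
\end{proposition}

\begin{proof}
Take $\mu,w\in C_c^\infty(\R^d\setminus\{0\})$. On $\Z^d$, set
\[
\mu_N(y)=\mu(y/N),\qquad w_N(y)=w(y/N),\qquad\lambda(y)=w_N(y)|\phi_y|\one_{y\lr0}.
\]
Lemma \ref{lem:thomson} and the Cauchy--Schwarz inequality give
\[
\big(\E\langle\mu_N,G\lambda\rangle\big)^2\le\E\langle\mu_N,H_{K(0)}\mu_N\rangle\cdot\E\langle\lambda,G\lambda\rangle .
\]
By \eqref{eq:twoweighted} and \eqref{eq:T}, this reads
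\begin{multline*}
\beta^2\Big(\sum_{y,z}\mu_N(y)w_N(z)G(y,z)G(0,z)\Big)^2\\
\le\Big(\sum_{y,z}\mu_N(y)\mu_N(z)T(0;y,z)\Big)\Big(\sum_{y,z}w_N(y)w_N(z)G(y,z)T(0;y,z)\Big).
\end{multline*}
Divide by $\beta^2a_d^4N^{4d-8\Delta}$ and let $N\to\infty$. The worst singularity is $|y-z|^{-3\Delta}$, which is integrable because $d<6$. We obtain
\[
\bigg(\iint\frac{\mu(y)w(z)}{(|z|\,|y-z|)^{2\Delta}}\bigg)^2\le R_d^2\iint\frac{\mu(y)\mu(z)}{(|y|\,|z|\,|y-z|)^{\Delta}}\iint\frac{w(y)w(z)}{(|y|\,|z|)^{\Delta}|y-z|^{3\Delta}} .
\]

Now substitute $y=y'/|y'|^2$ and $z=z'/|z'|^2$, so that $|y-z|=|y'-z'|/(|y'||z'|)$. The three kernels become
\[
\frac{|y'|^{2\Delta}|z'|^{4\Delta}}{|y'-z'|^{2\Delta}},\qquad\frac{|y'|^{2\Delta}|z'|^{2\Delta}}{|y'-z'|^{\Delta}},\qquad\frac{|y'|^{4\Delta}|z'|^{4\Delta}}{|y'-z'|^{3\Delta}} .
\]
Absorb the Jacobian and the factor $|y'|^{2\Delta}$ into $\mu$ to form $f$. Absorb the Jacobian and $|y'|^{4\Delta}$ into $w$ to form $k$. Every pair $f,k$ arises in this way.
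\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
For $0<s<d$, the Fourier transform of $|y|^{-s}$ is $A_s|\xi|^{s-d}$, where
\[
A_s=\pi^{d/2}2^{d-s}\,\frac{\Gamma((d-s)/2)}{\Gamma(s/2)}
\]
(see \cite[Chapter V]{Stein}). Fix a non-zero $\chi\in C_c^\infty(\R^d\setminus\{0\})$, and take $f(y)=k(y)=\chi(y)\cos(ty_1)$. By Plancherel's theorem,
\[
I_s(f,f)\sim\tfrac12\|\chi\|_2^2\,A_st^{s-d}\qquad\text{as }t\to\infty .
\]
Proposition \ref{prop:gram} therefore gives $R_d^2\ge A_{2\Delta}^2/(A_\Delta A_{3\Delta})$. Since $d=2\Delta+2$, this is the left side of \eqref{eq:main}.
\end{proof}

\section{The lower bound in dimension three}

Here $d=3$ and $\Delta=\frac12$. The argument of the last section loses a lot because the mass of a cluster fluctuates. Lemma \ref{lem:mart} describes these fluctuations exactly. We use it to show that a cluster cannot have both a small $Q$ and a small $M/Q$, on average. Put
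\[
I:=\sqrt{\frac2\pi}\int_0^1\!\!\int_0^1t^{-1/2}e^{-2t^3v^2}\,dv\,dt=\sqrt{\frac8\pi}\,\sum_{k\ge0}\frac{(-2)^k}{k!\,(2k+1)(6k+1)} .
\]
The series alternates and its terms decrease in absolute value. Its first six terms sum to more than $0.9276$, so
\begin{equation}\label{eq:I}
I\ge1.480 .
\end{equation}

\subsection{An optimal stopping estimate}

\begin{lemma}\label{lem:stop}
In the setting of Lemma \ref{lem:mart}, suppose that $\langle\mu,G\mu\rangle=1$, and write $M=M(K(x))$. Then
\[
\E[Q]+\tfrac12\E[M/Q]\ge\big(\tfrac12+\Phi(m)\big)\E[M],
\]
where $\Phi$ is a deterministic function of $m$ alone with $\liminf_{m\downarrow0}\Phi(m)\ge I$.
\end{lemma}

\begin{proof}
Since $m^2\le Q\le1$,
\[
Q\ge\int_{m^2}^1\one_{Q>t}\,dt,\qquad\frac1Q=1+\int_{m^2}^1\one_{Q\le t}\,\frac{dt}{t^2} .
\]
Let $\mathsf{Z}_t$ be the event that $B$ has no zero in $[m^2,t]$. The process $|B_t|\one_{\mathsf{Z}_t}$, $t\ge m^2$, is a martingale, and it equals $M$ at time $Q$. Optional stopping gives
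\[
\E[M]=\sqrt{2/\pi}\,m,\qquad\E[M;Q\le t]=\E[|B_t|;\mathsf{Z}_t,Q\le t].
\]
Moreover, $\{Q>t\}\subset\mathsf{Z}_t$. It follows that
\[
\E[Q]+\tfrac12\E[M/Q]\ge\tfrac12\E[M]+\int_{m^2}^1\E\Big[1\wedge\frac{|B_t|}{2t^2};\mathsf{Z}_t\Big]dt .
\]
Let $\Phi(m)$ be the last integral divided by $\sqrt{2/\pi}\,m$.

By the reflection principle, with $Z,Z'$ independent standard Gaussian variables and $u>0$,
\[
\PP(|B_t|>u,\mathsf{Z}_t)=\PP\big(|\sqrt{t-m^2}\,Z-u|<m|Z'|\big).
\]
Divided by $\sqrt{2/\pi}\,m$, this converges to $\sqrt{2/(\pi t)}\,e^{-u^2/(2t)}$ as $m\downarrow0$. By Fatou's lemma,
\[
\liminf_{m\downarrow0}\Phi(m)\ge\int_0^1\frac1{2t^2}\int_0^{2t^2}\sqrt{\frac2{\pi t}}\,e^{-u^2/(2t)}\,du\,dt=I .\qedhere
\]
\end{proof}

\subsection{Summing over the root}
Let $\psi\ge0$ be a non-zero integrable function on $\R^3$. Set $U(y):=\int\psi(z)|y-z|^{-1}dz$ and $w:=\psi/U$, and define
\begin{align*}
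J(\psi)&:=\Big(\int\psi U\Big)^{-3/2}\iiint\frac{\psi(x)\psi(y)\psi(z)}{\sqrt{|x-y|\,|y-z|\,|z-x|}}\,dx\,dy\,dz,\\
S(\psi)&:=\iint\frac{w(y)w(z)}{|y-z|^2}\,dy\,dz .
\end{align*}

\begin{proposition}\label{prop:3d}
If $\psi$ is continuous and compactly supported, then
\[
R_3\,J(\psi)\ge I-\tfrac12\big(S(\psi)-1\big).
\]
\end{proposition}

\begin{proof}
Let $\mu$ be the multiple of $\psi(\cdot/N)$ on $\Z^3$ with $\langle\mu,G\mu\rangle=1$, and let $w_N:=\mu/G\mu$. We apply Lemma \ref{lem:stop} at each vertex $x$, multiply by $\mu(x)/\beta$, and sum over $x$. The parameters satisfy $\max_xm(x)=O(N^{-1/2})$. We treat the three resulting sums in turn.

First, $\E[M(K(x))]=\beta\,G\mu(x)$ by \eqref{eq:twoweighted}. So
\[
\frac1\beta\sum_x\mu(x)\E[M(K(x))]=1 .
\]

Second, by Lemma \ref{lem:asym} and \eqref{eq:Tbound},
\[
\frac1\beta\sum_x\mu(x)\E[Q(K(x))]=\frac1\beta\sum_{x,y,z}\mu(x)\mu(y)\mu(z)T(x;y,z)\to R_3\,J(\psi).
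\]

For the third sum, let $K$ run over the closures of the clusters that meet the support of $\mu$, and put $\mu(K):=\sum_{x\in K}\mu(x)$. Consider the charges $\lambda_K:=w_N|\phi|\one_K$ and $\lambda'_K:=w_N\one_K$. By the choice of $w_N$, they satisfy $\langle\mu,G\lambda_K\rangle=M(K)$ and $\langle\mu,G\lambda'_K\rangle=\mu(K)$. Lemma \ref{lem:thomson} then gives
\[
\frac{\mu(K)M(K)}{Q(K)}\le\langle\lambda_K,G\lambda_K\rangle^{1/2}\langle\lambda'_K,G\lambda'_K\rangle^{1/2}.
\]
Sum over $K$ and take expectations. By the Cauchy--Schwarz inequality and \eqref{eq:twoweighted},
\begin{multline*}
\sum_x\mu(x)\,\E\Big[\frac{M(K(x))}{Q(K(x))}\Big]\le\Big(\sum_{y,z}w_N(y)w_N(z)G(y,z)^2\Big)^{1/2}\\
\times\Big(\sum_{y,z}w_N(y)w_N(z)G(y,z)\PP(y\lr z)\Big)^{1/2}.
\end{multline*}
We have $a_3N^2w_N(y_N)\to w(y)$ uniformly, and $|y-z|^{-2}$ is locally integrable in $\R^3$. By \eqref{eq:two}, the right side therefore converges to $\beta S(\psi)$.

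Altogether, $R_3J(\psi)+\frac12S(\psi)\ge\frac12+I$.
\end{proof}

\subsection{Choice of the test function}

\begin{proof}[Proof of \eqref{eq:main3}]
Take $\psi(y)=(1+|y|^2)^{-5/2}$. Proposition \ref{prop:3d} extends to this $\psi$ by dominated convergence. Indeed, for the truncations $\psi_L(y):=\psi(y)\,(0\vee(2-|y|/L)\wedge1)$ with $L\ge1$, the potentials are bounded below by a fixed multiple of $(1+|y|)^{-1}$.

Map $\R^3$ to the unit sphere $\mathbb{S}^3$ by stereographic projection, $y\mapsto\hat y$. The uniform probability measure $\sigma$ on $\mathbb{S}^3$ corresponds to $\frac4{\pi^2}(1+|y|^2)^{-3}dy$. Let
\[
k(\hat y,\hat z):=\big(\tfrac12|\hat y-\hat z|\big)^{-1/2}=|y-z|^{-1/2}(1+|y|^2)^{1/4}(1+|z|^2)^{1/4}.
\]
In polar coordinates, with $\mathrm{B}$ the Beta function,
\[
\int k(\hat y,\hat z)^j\,d\sigma(\hat z)=\frac8\pi\,\mathrm{B}\Big(\frac32-\frac j4,\frac32\Big).
\]
For $j=1$ this is a number $k_0\in[1.2718,1.2719]$. For $j=2$ it is $\frac{16}{3\pi}$, and for $j=4$ it is $4$.

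The value for $j=2$ gives $U(y)=\frac{4\pi}3(1+|y|^2)^{-1/2}$, so $w(y)=\frac3{4\pi}(1+|y|^2)^{-2}$. The value for $j=4$ then gives
\[
S(\psi)=\Big(\frac3{4\pi}\Big)^2\Big(\frac{\pi^2}4\Big)^2\cdot4=\frac{9\pi^2}{64}\le1.388 .
\]

Next, view $k$ as an operator on $L^2(\sigma)$. Then
\[
J(\psi)=\frac{\operatorname{Tr}k^3}{(\operatorname{Tr}k^2)^{3/2}},\qquad\operatorname{Tr}k^2=\frac{16}{3\pi}.
\]
By the Funk--Hecke formula (see \cite{Beckner}), the eigenvalue of $k$ on spherical harmonics of degree $\ell$ is
\[
k_0\prod_{j=0}^{\ell-1}\frac{4j+1}{4j+11}.
\]
Apart from the simple eigenvalue $k_0$, all eigenvalues thus lie in $(0,k_0/11]$. Hence
\[
\operatorname{Tr}k^3\le k_0^3+\frac{k_0}{11}\Big(\frac{16}{3\pi}-k_0^2\Big)\le2.067 .
\]
Since $(\frac{16}{3\pi})^{3/2}\ge2.211$, we get $J(\psi)\le0.935$. With \eqref{eq:I} and Proposition \ref{prop:3d},
\[
R_3\ge\frac{1.480-0.194}{0.935}>1.37 .\qedhere
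\]
\end{proof}

\section{Proof of Theorem \ref{thm:factor}}

We work on $\widetilde{\Z}^d$ and write $K=K(x)$. Suppose that exactly one endpoint of an edge $e$ lies in $K$. Then $K\cap e$ is a segment from that endpoint to an interior point $p$, which we call the \emph{tip} of $K$ in $e$. Let $p^\epsilon$ be the point of $e\setminus K$ at distance $\epsilon$ from $p$. If the other endpoint of $e$ is closer than $\epsilon$ to $p$, let $p^\epsilon$ be that endpoint.

For a point $u\notin K$, define
\[
h(u,p):=\mathbf{P}_u(\tau_K<\infty,\ S_{\tau_K}=p).
\]
For tips $p\neq q$, the function $h(\cdot,q)$ vanishes at $p$ and is linear next to it. So
\[
b(p,q):=\frac{h(p^\epsilon,q)}{2\epsilon}
\]
does not depend on $\epsilon$ when $\epsilon$ is small.

\subsection{Contacts and harmonic measure}

\begin{lemma}\label{lem:contact}
The limits defining $p_1$ and $p_2$ exist. Let $p$ and $q$ be the tips in $e$ and $e'$, and interpret the quantities below as $0$ when a tip does not exist. Then
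\[
p_1(x,y;e)=\frac{2\sqrt2}\pi\,\E\Big[\frac{h(y,p)}{\sqrt{G_K(y,y)}};\,y\notin K\Big],\qquad p_2(x;e,e')=\frac4\pi\,\E[b(p,q)] .
\]
\end{lemma}

\begin{proof}
If neither endpoint of $e$ lies in $K$, then $K\cap e=\emptyset$. If both do, every other cluster that meets $e$ is contained in $e$. So the two events in the definitions require tips. When there is a tip $p$ in $e$, a cluster that is not contained in $e$ is $\epsilon$-close to $\mathbf{C}(x)$ in $e$ exactly when it contains $p^\epsilon$, up to a null event.

By the strong Markov property and \eqref{eq:two}, the conditional probabilities of the two events given $K$ are therefore
\[
\tfrac2\pi\arcsin\rho_K(y,p^\epsilon)\qquad\text{and}\qquad\tfrac2\pi\arcsin\rho_K(p^\epsilon,q^\epsilon).
\]

The formula for $H_K$ in Section 2.1 shows that $\cL G_K(u,\cdot)$ equals $-h(u,p)$ at $p$. Hence $G_K(u,p^\epsilon)=2\epsilon\,h(u,p)$ whenever $u$ is not strictly between $p$ and $p^\epsilon$ and $\epsilon$ is small. In particular,
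\[
G_K(p^\epsilon,p^\epsilon)\sim2\epsilon,\qquad G_K(p^\epsilon,q^\epsilon)=4\epsilon^2\,b(p,q).
\]
It follows that
\[
\epsilon^{-1/2}\rho_K(y,p^\epsilon)\to\frac{\sqrt2\,h(y,p)}{\sqrt{G_K(y,y)}},\qquad\epsilon^{-1}\rho_K(p^\epsilon,q^\epsilon)\to2\,b(p,q).
\]

It remains to justify taking expectations. If $v$ is at distance at least $d$ from $p$ in the metric graph, then
\[
\mathbf{P}_{p^\epsilon}(\tau_v<\tau_K)\le\frac{G_{\{p\}}(p^\epsilon,v)}{G_{\{p\}}(v,v)}\le\frac{G_{\{p\}}(p^\epsilon,p^\epsilon)}{G_{\{p\}}(v,v)}\le C\epsilon .
\]
By \eqref{eq:rho}, this gives $\rho_K(y,p^\epsilon)\le C\sqrt\epsilon$ and $\rho_K(p^\epsilon,q^\epsilon)\le C\epsilon$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Laplacians of the hitting kernel}
Let $f$ be finitely supported on $\Z^d$ and extended linearly to the edges. Then $G\cL f=f$, and so
\begin{equation}\label{eq:ward1}
u_f(y):=\sum_{z\in\Z^d}H_K(y,z)\cL f(z)=\mathbf{E}_y[f(S_{\tau_K});\tau_K<\infty].
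\end{equation}
For a vertex $y\notin K$, the right side is $\sum_ph(y,p)f(p)$, where $p$ runs over the tips. For $y\in K$ it is $f(y)$.

Let $f'$ be a second such function, whose support is at a positive distance from that of $f$. Near the support of $f'$, the function $u_f$ vanishes on $K$ and is harmonic off $K$. There, $\cL u_f$ is carried by the tips, and $\cL u_f(q)=-\sum_pb(q,p)f(p)$. Summation by parts gives
\begin{equation}\label{eq:ward2}
\sum_{y,z\in\Z^d}\cL f'(y)\,H_K(y,z)\,\cL f(z)=-\sum_{p,q}f'(q)\,b(q,p)\,f(p).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Now let $K=K(x_N)$. Take $F\in C_c^\infty(\R^d\setminus\{x,y\})$ and set $f=F(\cdot/N)$ on $\Z^d$. Then
\[
N^2\cL f=-\frac1{2d}(\nabla^2F)(\cdot/N)+O(1/N).
\]
Take expectations in \eqref{eq:ward1} and use Lemma \ref{lem:asym}. Since $d-2-3\Delta=-\Delta$,
\begin{equation}\label{eq:lim1}
N^\Delta\,\E[u_f(y_N)]\to\frac1{2d\beta^2}\int F(z)\,(-\nabla_z^2\gamma_3)(x,y,z)\,dz .
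\end{equation}

Lemma \ref{lem:contact} involves the factor $g_y^{-1/2}$, where $g_y:=G_K(y_N,y_N)$. We check that it may be replaced by $g^{-1/2}$. For large $N$ we have $f(y_N)=0$, so $u_f(y_N)=-\sum_zG_K(y_N,z)\cL f(z)$. By \eqref{eq:rho}, $G_K(y_N,z)\le\sqrt{g_y/g}\;G(y_N,z)$. Hence $|u_f(y_N)|\le C\sqrt{g_y}$, and
\[
\E\big[|u_f(y_N)|\,(g_y^{-1/2}-g^{-1/2});\,y_N\notin K\big]\le C\,\E[H_K(y_N,y_N)]\le CN^{-2\Delta}=o(N^{-\Delta}).
\]

For the tip $p$ in $e$ we have $f(p)=F(\bar e/N)+O(1/N)$. The total error from this replacement is $O(N^{-1-\Delta})$. To see this, apply the preceding estimates to a non-negative test function that equals $1$ near the support of $F$. By \eqref{eq:lim1} and Lemma \ref{lem:contact}, the first convergence in the theorem holds with
\[
\Gamma_1=\frac{2\sqrt2}{\pi\sqrt g}\cdot\frac1{2d\beta^2}\,(-\nabla_z^2\gamma_3)=-\kappa\,\nabla_z^2\gamma_3 .
\]

For the second convergence, take $F,F'\in C_c^\infty(\R^d\setminus\{x\})$ with disjoint supports. Use \eqref{eq:ward2} in place of \eqref{eq:ward1}, and note that $2(d-2)-3\Delta=\Delta$. The same argument gives convergence against $F'(y)F(z)$, with
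\[
\Gamma_2=-\frac4\pi\cdot\frac1{(2d)^2\beta^2}\,\nabla_y^2\nabla_z^2\gamma_3=-\kappa^2\,\nabla_y^2\nabla_z^2\gamma_3 .
\]
The measures are non-negative, so these product test functions suffice for vague convergence.

It remains to compute the derivatives. If $s+t=d-2$, direct differentiation gives
\[
\nabla_v^2\big(|v-u|^{-s}|v-u'|^{-t}\big)=-st\,|u-u'|^2\,|v-u|^{-s-2}|v-u'|^{-t-2}.
\]
Applying this in the variable $z$ with $s=t=\Delta$ gives the stated formula for $\Gamma_1$. As a function of $y$, $\Gamma_1$ has exponents $s=\Delta-2$ and $t=\Delta+2$, which again sum to $d-2$. A second application gives the formula for $\Gamma_2=\kappa\nabla_y^2\Gamma_1$. In \eqref{eq:factor} the distances, $\kappa$ and $\CDV$ all cancel. What remains is
\[
\frac{4-\Delta^2}{\Delta^2}=\frac{(6-d)(d+2)}{(d-2)^2}.\qedhere
\]
\end{proof}

\end{document}
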